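# One burnt-fraction map determines all parameters of a reaction–diffusion–convection wildfire model

Claude

*Autonomous unpublished manuscript*

## Abstract

Becerra et al. (2026) calibrated a reaction–diffusion–convection (RDC) wildfire model for Patagonia by matching binary burn scars. They used 10⁶ simulations per experiment, found errors above 200% in some parameters, and left structural identifiability open. Their scars are obtained by thresholding a map of the burnt fraction. We prove that this map, taken at any single time, determines the diffusion, wind and slope coefficients, the ignition and extinction rates of every fuel type, and the ignition sites. No parameter values are excluded.

For the raster model we give a direct reconstruction that uses one scalar bisection, explicit formulas and one simulation. Under nondegeneracy conditions, its error is linear in the data error and does not grow with the duration of the fire. We also show that thresholding hides the extinction rates. All results are analytical.

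**Highlights**

- One map at one time identifies the RDC model.
- One simulation replaces the search in the thirteen-parameter problem.
- Scars and isochrones are nearly blind to one parameter combination per fuel type.

**Keywords:** forest fire modelling, identifiability, inverse problem, reaction–diffusion–convection model

## 1. Introduction

Wildfires threaten the forests of northern Patagonia every summer. Spread models can help to plan for them, but their coefficients are hard to measure and must be inferred from past fires.

In this region, Morales et al. (2015) fitted a cellular automaton to fire maps, and Denham and Laneri (2018) calibrated such a model with a genetic algorithm (GA). Laneri et al. (2020) and Denham et al. (2022) developed the RDC model. Becerra et al. (2026) tested a GA with an XGBoost refinement on three synthetic fires, with five, seven and thirteen unknowns. The scars were matched closely, but the GA error reached 241% for the diffusion constant and 71% for the extinction rate of a native forest.

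Elsewhere, fire parameters have been estimated by data assimilation (Rios et al., 2014) and by physics-informed networks (Vogiatzoglou et al., 2025). Uniqueness from final-time data is classical for linear parabolic equations (Isakov, 1991). The closest nonlinear results recover spatially varying coefficients, but they need observations over a time interval:

- Cristofol and Roques (2013) and Chen and Ren (2026) use two snapshots and a time record on a subdomain.
- Klibanov et al. (2024) use a snapshot of all three compartments of an SIR system and time records on the boundary.

For a linear system, Schlicke (2026) studies the statistics of one snapshot, which leave the time scale undetermined.

Two questions therefore remain for the RDC model. Does the footprint of one fire determine the parameters, and can they be computed without a global search? This paper contributes:

(a) a global uniqueness theorem from one field at one time, with unknown transport and unknown ignition;

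(b) a direct raster reconstruction with an error bound;

(c) an explicit bound on the sensitivity of binary data, which explains why the unthresholded map is useful.

## 2. Reaction–Diffusion–Convection Model

The fuel fraction $S$, fire intensity $I$ and burnt fraction $R$ satisfy

$$S_t=-\beta SI,\qquad I_t=\beta SI-\gamma I+\mathcal LI,\qquad R_t=\gamma I. \tag{1}$$

Here $\mathcal L=D\nabla^2-v\cdot\nabla$ and $v=Aw+B\nabla h$. The wind $w$, the height $h$ and the fuel map are known. The rates take positive values $\beta_k,\gamma_k$ on fuel type $k=1,\dots,K$. Also $D>0$ and $A,B\ge0$. We write $\theta$ for these $2K+3$ numbers.

Becerra et al. do not specify initial values. We take $S=1$, $R=0$ and $I=\mathbf 1_Q$, where $Q$ is the unknown, nonempty ignition set.

In the **continuum model** we consider bounded solutions on the plane. The fields $w$ and $\nabla h$ are $C^2$ and bounded together with their derivatives.

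In the **raster model** time remains continuous. The burnable cells, of side $\ell$, form a finite edge-connected set, and $I=R=0$ outside it. The central and upwind differences of Becerra et al. give

$$\mathcal Lu(x)=\sum_{y\sim x}a_{xy}\,[u(y)-u(x)],\qquad a_{xy}=\frac D{\ell^2}+\frac{[v(x)\cdot n_{xy}]_+}{\ell}. \tag{2}$$

The sum is over the four neighbours, and $n_{xy}=(x-y)/\ell$. Put $q(x)=\sum_y a_{xy}$ and $\bar q=\max q$.

We use a classical transformation of SIR models (see Berestycki et al., 2021). Let $U=\int_0^tI\,dt'$, so that $S=e^{-\beta U}$ and $R=\gamma U$. Integrating $I_t=\mathcal LI-S_t-R_t$ in time gives

$$I=U_t=\mathcal LU+f(U)+\mathbf 1_Q,\qquad f(u)=1-e^{-\beta u}-\gamma u. \tag{3}$$

For $t>0$ we have $I>0$ everywhere in the burnable region. Equation (3) obeys the comparison principle, and the constant $2/\gamma_{\min}$ is a supersolution. Hence $U\le2/\gamma_{\min}$.

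The function $f$ is concave with $f(0)=0$, so $f(u)/u$ decreases. In the raster model it follows that, while $R(x,t)\le\varepsilon$,

$$U_t\ge\mu U,\qquad \mu(x,\varepsilon):=\frac{f(\varepsilon/\gamma)}{\varepsilon/\gamma}-q(x)\ \ge\ \beta-\gamma-q(x)-\frac{\beta^2\varepsilon}{2\gamma}. \tag{4}$$

We call a cell *self-sustaining at level* $\varepsilon$ if $\mu(x,\varepsilon)>0$.

## 3. Methods

### 3.1. Data and probe cells

The data are the duration $T$ and the raster $R=R(\cdot,T)$. Define

$$p=(D,A,B)/\gamma_1,\qquad g_k=\gamma_1/\gamma_k,\qquad \rho_k=\beta_k/\gamma_k.$$

Let $L_p$ be the operator (2) with coefficients $p$. Equation (3) becomes

$$b(x):=L_p(gR)(x)+1-R(x)-e^{-\rho R(x)}=I(x,T)-\mathbf 1_Q(x). \tag{5}$$

Where the fire has gone out, and away from $Q$, we have $b\approx0$. We solve this relation for the coefficients, as in equation-error methods (Acar, 1993).

Number the fuel types so that each borders an earlier one. Choose the following $2K+2$ *probe cells* in the extinguished part of the scar, outside $Q$.

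- Four *anchors* $x_0,\dots,x_3$ of fuel 1. Their burnable neighbours are of fuel 1, and they satisfy $w_i\,\partial_ih\ge0$ for $i=1,2$.
- For each $k\ge2$, a cell $y_k$ of fuel less than $k$ with a neighbour of fuel $k$, and a cell $z_k$ of fuel $k$. Neither has a neighbour of fuel greater than $k$.

If $Q$ has $n$ cells, at least one of any $n+1$ disjoint choices avoids it. Choose also a *clock cell* $x_*$ on the advancing front. For five fuel types this makes thirteen cells, each used with its neighbours.

At an anchor the upwind direction does not depend on $A$ and $B$. Therefore $L_p(gR)(x)=m(x)\cdot p$, where the row

$$m(x)=\sum_{y\sim x}[R(y)-R(x)]\left(\frac1{\ell^2},\ \frac{[w(x)\cdot n_{xy}]_+}\ell,\ \frac{[\nabla h(x)\cdot n_{xy}]_+}\ell\right)$$

is known. Let $M$ be the matrix with rows $m(x_1),m(x_2),m(x_3)$. Set $c_0=1$ and $(c_1,c_2,c_3)=-m(x_0)M^{-1}$, so that $\sum_jc_jm(x_j)=0$. Define

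$$\Phi(\rho)=\sum_{j=0}^3c_j\left[1-R(x_j)-e^{-\rho R(x_j)}\right].$$

We require two conditions.

- **(C1)** $M$ is invertible, and $\Phi'>0$ on a known compact interval containing $\rho_1$.
- **(C2)** The clock cell is self-sustaining at level $R(x_*)$.

Condition (C1) is checked directly on the data. The sign in (C2) depends only on $p,g,\rho$, so it can be checked after Step 2 below.

### 3.2. Reconstruction

1. **First fuel and transport.** Find $\hat\rho_1$ minimizing $|\Phi|$ by bisection. Set
$$\hat p=M^{-1}\big(R(x_j)-1+e^{-\hat\rho_1R(x_j)}\big)_{j=1}^3,\qquad \hat g_1=1.$$
2. **Other fuels.** For $k=2,\dots,K$, solve $b(y_k)=0$, which is linear in $g_k$. Then set
$$\hat\rho_k=-\frac{\log\left[1-R(z_k)+L_{\hat p}(\hat gR)(z_k)\right]}{R(z_k)}.$$
3. **Ignition.** Evaluate $b$ with these estimates and set $\hat Q=\{b<-1/2\}$.
4. **Time scale.** Simulate once from $\hat Q$, with transport coefficients $\hat p$ and rates $\gamma_k=1/\hat g_k$, $\beta_k=\hat\rho_k/\hat g_k$. Stop at the time $\hat s$ when the burnt fraction at $x_*$ reaches its observed value. Multiply all these coefficients and rates by $\hat s/T$ to obtain $\hat\theta$.

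## 4. Results

The first result settles structural identifiability from the burnt-fraction map. Let $W$ be a connected open observation window that meets every fuel type in positive area. Call an ignition set *admissible* if it is a finite union of disjoint closed squares in $W$, each with a neighbourhood of uniform fuel.

**Theorem 1 (uniqueness).** *In the continuum model, let $Q$ and $\tilde Q$ be admissible. Suppose that $w$ and $\nabla h$ are linearly independent at some corner of $Q$. If $(\theta,Q)$ and $(\tilde\theta,\tilde Q)$ give the same $R(\cdot,T)$ almost everywhere in $W$ for one $T>0$, then $\theta=\tilde\theta$ and $Q=\tilde Q$.*

The fire may still be burning at time $T$, and the fuel regions may have any measurable shape. Some independence of wind and slope is necessary: if $w$ is a fixed multiple of $\nabla h$, only one combination of $A$ and $B$ enters the model. The proof is in Appendix A. The remaining results concern the raster model and are proved in Appendix B.

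**Theorem 2 (reconstruction).** *Let $T\ge1/\gamma_1$, and let the true raster satisfy (C1) and (C2). Suppose that*

- *$R$ is observed with error at most $\eta$ in each cell;*
- *$I(\cdot,T)\le\eta$ at the probe cells;*
- *$I(\cdot,T)\le1/4$ on $Q$.*

*There are $\eta_0,C>0$ such that, for $\eta\le\eta_0$,*

$$\hat Q=Q,\qquad |\hat\theta-\theta|\le C\eta .$$

*The constants depend only on $\theta$, $\ell$, bounds on $w$ and $\nabla h$, the interval and margins in (C1) and (C2), and the values of $R$ at the chosen cells and their neighbours. They do not otherwise depend on $T$ or on the size of the raster.*

*If $R$ is exact and the probe intensities are known and retained in (5), the recovery is exact.*

No starting guess is needed beyond the interval for $\rho_1$. The next result shows that the intensity is exponentially small inside an old scar, and that (C1) holds in an explicit setting.

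**Proposition 1.** *(i) Suppose that at time $t_0$ we have $\gamma-\beta S\ge\nu>0$ on all burnable cells fewer than $N$ lattice steps from $x$. Then, for $T\ge t_0$,*

$$I(x,T)\le\left(2+\frac{2\bar q}{\gamma_{\min}}\right)\left[e^{-\nu(T-t_0)}+\left(\frac{\bar q}{\bar q+\nu}\right)^N\right].$$

*(ii) Let $\beta_1>\gamma_1$. Let $x$ be the only ignition cell in a $5\times5$ block of fuel 1 centred on it. Suppose that on this block $w$ and $\nabla h$ are constant, linearly independent and in the first quadrant. Take as $x_0,\dots,x_3$ the north-east, east, north and west neighbours of $x$. Then (C1) holds whenever $\bar q$ is small enough and $T$ is then large enough.*

Finally, consider what remains after thresholding. The scar is $\mathcal B(t)=\{R(\cdot,t)>\varepsilon\}$, with $\varepsilon=10^{-3}$ in Becerra et al. Let $\tau(x)$ be the time at which $x$ joins the scar. Knowing all isochrones means knowing $\tau$.

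For two parameter sets $\theta,\tilde\theta$, define

$$\kappa=\min_k\begin{cases}1,&\tilde\beta_k\le\beta_k,\\[2pt] \dfrac{(\beta_k/\tilde\beta_k)^2}{1+\beta_k/\gamma_{\min}},&\tilde\beta_k>\beta_k.\end{cases}$$

Define $\tilde\kappa$ by exchanging the two sets, and put

$$\Lambda=\max_k\max\left\{\frac{\gamma_k}{\kappa\tilde\gamma_k},\ \frac{\tilde\gamma_k}{\tilde\kappa\gamma_k}\right\}.$$

**Theorem 3 (binary data).** *Suppose that the two fires share $D,A,B,Q$ and all the differences $\beta_k-\gamma_k$. Then $\Lambda^{-1}\le\tilde R/R\le\Lambda$ at every burnable cell and every $t>0$. At each cell that is self-sustaining at level $\varepsilon$ for both fires,*

$$|\tau(x)-\tilde\tau(x)|\le\frac{\log\Lambda}{\min\{\mu(x,\varepsilon),\tilde\mu(x,\varepsilon)\}}. \tag{6}$$

The bound does not grow with distance from the ignition. If its right side is at most $\tau_*$ at every cell, then

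$$\mathcal B(T-\tau_*)\subset\tilde{\mathcal B}(T)\subset\mathcal B(T+\tau_*).$$

Moreover, the record $(\tau+\tilde\tau)/2$ is then within $\tau_*/2$ of both fires. If timing errors of that size are possible, every estimator based on isochrones can miss $\gamma_k$ by at least $|\gamma_k-\tilde\gamma_k|/2$ for one of the two fires.

## 5. Discussion

Theorem 3 gives a small bound at the parameter values of Becerra et al. Their second experiment has $D=10\ \mathrm{m^2\,h^{-1}}$, $\ell=30$ m and $(\beta,\gamma)=(1.5,0.5)\ \mathrm h^{-1}$. Compare this with $(\tilde\beta,\tilde\gamma)=(2,1)\ \mathrm h^{-1}$. Then $\kappa=9/64$, $\tilde\kappa=1$ and $\Lambda=32/9$.

At cells with $|v_1|+|v_2|\le13\ \mathrm{m\,h^{-1}}$, we have $q<0.5\ \mathrm h^{-1}$, and (4) gives $\mu,\tilde\mu>0.497\ \mathrm h^{-1}$. Doubling the extinction rate in this way changes arrival times at those cells by less than 2.6 hours, in a fire lasting 250 hours. Isochrones were proposed as the next step in calibration, but daily isochrones would carry little information about this change.

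The published estimates from their third experiment show the same pattern (Table 1). The GA recovered every difference $\beta_k-\gamma_k$ to within 11%, even where the separate rates were far off.

**Table 1.** Relative errors, recomputed from the reference values and GA means in Tables 1 and 3 of Becerra et al. The last two errors in $\gamma$ differ from those printed there.

| Fuel | Error in $\beta$ | Error in $\gamma$ | Error in $\beta-\gamma$ |
|---|---|---|---|
| Forest A | 42% | 71% | 7% |
| Forest B | 18% | 32% | 4% |
| Exotic forest | 35% | 57% | 1% |
| Pasture | 1% | 18% | 3% |
| Shrubland | 12% | 19% | 11% |

The underlying principle is known. Fronts of Fisher–KPP type are governed by their linearization, as Zlatoš (2022) proved in general media up to time shifts of order $o(t)$. Related ambiguities arise when tumour models are fitted to contours (Konukoglu et al., 2010). Theorem 3 supplies explicit constants for this model. It does not cover the further trade-off with $D$ seen in the second experiment.

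The main results have four limitations.

- Theorems 1 and 2 use the raster before thresholding. It is available in every synthetic experiment, but it contains more information than the scar. We do not claim recovery from the scar alone.
- We ran no simulations and have not checked (C1) and (C2) on the Steffen–Martin landscape.
- Time is continuous in the analysis. Any error from time stepping must be counted in $\eta$.
- The reconstruction uses differences between neighbouring cells, so $C$ can be large. Satellite severity maps may be too noisy for a choice of only thirteen cells.

## 6. Conclusions

The RDC model is structurally identifiable from one burnt-fraction map, including its ignition sites and all fuel-specific rates. On a raster, the interior of the scar gives the ratios of the parameters, and one cell on the front gives the time scale. Under (C1) and (C2), this replaces a search of 10⁶ simulations by one simulation with an error bound. Scars and isochrones respond weakly to changes that preserve $\beta_k-\gamma_k$. Calibration on real fires should therefore include measurements of how completely the vegetation burned.

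## Appendix A. Proof of Theorem 1

We use standard interior regularity (Ladyzhenskaya et al., 1968; Gilbarg and Trudinger, 2001). Let $z$ be a bounded weak solution of $z_t-\mathcal Lz=F$.

- If $F$ is bounded, then $z$ and $\nabla z$ are locally Hölder in $(x,t)$.
- If $F$ is locally Hölder, then so are the second spatial derivatives of $z$.

Also, a function whose Laplacian is locally Hölder is locally $C^{2,\alpha}$.

The first statement applies to $U$ and $I$, so both are $C^{1,\alpha}$ in space at positive times. Where the fuel is uniform, $F=(\beta e^{-\beta U}-\gamma)I$ and $\nabla F$ are Hölder. The derivative $\partial_iI$ solves the same equation with right side $\partial_iF-\partial_iv\cdot\nabla I$. By the second statement, **$I$ is $C^3$ in space wherever the fuel is uniform**, including across the edge of $Q$.

The proof compares this smoothness with the singularities of $U$ along that edge. Corner singularities have been used for other inverse source problems, for example by Blåsten (2018).

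**Step 1: extinction rates up to scale.** Put $u=U(\cdot,T)$ and $\tilde u=\tilde U(\cdot,T)$. On $W$, the continuous function $u/\tilde u$ equals $\tilde\gamma/\gamma$ almost everywhere. It therefore takes finitely many values and is a constant $c$. Thus $\tilde\gamma_k=c\gamma_k$ for all $k$.

Replace $\tilde\theta$ by $\tilde\theta/c$ and its observation time by $cT$. This leaves its map unchanged. Now $\tilde\gamma=\gamma$ and $\tilde u=u$ on $W$. Below, $I$ and $\tilde I$ denote the intensities at the respective observation times.

**Step 2: diffusion and ignition.** Eliminating $\nabla^2u$ between the two copies of (3) gives

$$\tilde D\mathbf 1_Q-D\mathbf 1_{\tilde Q}=\tilde D\,[I+v\cdot\nabla u-f(u)]-D\,[\tilde I+\tilde v\cdot\nabla u-\tilde f(u)].$$

Near each point of $Q\cup\tilde Q$ the fuel is uniform, so the right side is continuous. Near every other point the left side vanishes. The left side takes finitely many values, so it is locally constant almost everywhere. Since $W$ is connected, it is constant, and hence zero. Thus $Q=\tilde Q$ and $D=\tilde D$.

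Subtracting the two equations now gives

$$I-\tilde I=-(v-\tilde v)\cdot\nabla u+G(u),\qquad G(u)=e^{-\tilde\beta u}-e^{-\beta u}. \tag{A.1}$$

**Step 3: wind and slope.** Choose coordinates so that the square with the distinguished corner is $Q_0=[0,a]^2$, with that corner at the origin. Let

$$\psi(x)=\frac1{2\pi}\int_{Q_0}\log|x-y|\,dy,\qquad \nabla^2\psi=\mathbf 1_{Q_0}.$$

By (3), $u+\psi/D$ has Hölder Laplacian near $Q_0$, so it is $C^{2,\alpha}$ there. Near an interior point of a side, let $n$ be the inward normal coordinate. Since $\psi-n_+^2/2$ is harmonic there,

$$u=z-\frac{n_+^2}{2D},\qquad z\in C^{2,\alpha}. \tag{A.2}$$

In (A.1), both $I-\tilde I$ and $G(u)$ are $C^1$, so $(v-\tilde v)\cdot\nabla u$ is $C^1$. By (A.2), the normal component of $v-\tilde v$ must vanish on every side. By continuity, $v=\tilde v$ at the origin. The independence of $w$ and $\nabla h$ there gives $A=\tilde A$ and $B=\tilde B$.

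**Step 4: the ignition rate on $Q_0$.** Now $G(u)=I-\tilde I$ is $C^3$ near $Q_0$. Direct integration gives

$$\partial_2\psi(x_1,0)=\frac1{2\pi}\int_0^a\left[\log|x_1-y|-\tfrac12\log\big((x_1-y)^2+a^2\big)\right]dy.$$

Its derivative in $x_1$ is $(2\pi)^{-1}\log[x_1/(a-x_1)]$ plus a bounded term, and so is unbounded. But $u+\psi/D$ is $C^2$ near $Q_0$. Hence $\partial_2u$ does not vanish identically on this side.

Choose an interior point of the side where $\partial_2u=d\ne0$. Along the normal, (A.2) gives one-sided expansions

$$u=u_0+dn+e_\pm n^2+o(n^2),\qquad e_+\ne e_-.$$

Since $G(u)$ is $C^3$, its one-sided Taylor coefficients agree through order three. The coefficients of $n^2$ are

$$G'(u_0)e_\pm+\tfrac12G''(u_0)d^2,$$

so $G'(u_0)=0$. Given this, the coefficients of $n^3$ are

$$G''(u_0)\,d\,e_\pm+\tfrac16G'''(u_0)d^3,$$

so $G''(u_0)=0$. These two conditions read

$$\beta e^{-\beta u_0}=\tilde\beta e^{-\tilde\beta u_0},\qquad \beta^2e^{-\beta u_0}=\tilde\beta^2e^{-\tilde\beta u_0}.$$

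Dividing gives $\beta=\tilde\beta$ for the fuel on $Q_0$.

**Step 5: the other fuels.** Let $G_k$ be $G$ for fuel $k$. By continuity, the relatively closed sets

$$W_k=\{x\in W: I-\tilde I=G_k(u)\}$$

cover $W$. Since $u>0$, the function $G_k(u)$ vanishes everywhere if $\beta_k=\tilde\beta_k$ and nowhere otherwise.

The union of the $W_k$ of the first kind is therefore disjoint from the union of those of the second kind. Both unions are relatively closed, and the first is nonempty by Step 4. Connectedness makes the second empty. Every fuel meets $W$ in positive area, so $\beta_k=\tilde\beta_k$ for all $k$.

**Step 6: the time scale.** The rescaled problem now coincides with the first one. Hence $U(x,T)=U(x,cT)$ on $W$. Since $U_t=I>0$, we obtain $c=1$. ∎

## Appendix B. Proofs for the raster model

**Lemma B.1.** *Suppose that two fires share $Q$, and that all corresponding $a_{xy},\beta_k,\gamma_k$ agree within a factor $\lambda\ge1$. Then*

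$$\tilde U(x,t)\le e^{\sigma t}U(x,\lambda t),\qquad \sigma=(\lambda-\lambda^{-1})\max_x(q+\gamma).$$

*Proof.* Let $V=e^{\sigma t}U(x,\lambda t)$. Concavity gives $e^{\sigma t}f(U)\ge f(V)$, so

$$V_t\ge\sigma V+\lambda\mathcal LV+\lambda f(V)+\mathbf 1_Q.$$

Since $0\le\lambda a_{xy}-\tilde a_{xy}\le(\lambda-\lambda^{-1})a_{xy}$ and $V\ge0$,

$$\lambda\mathcal LV\ge\tilde{\mathcal L}V-(\lambda-\lambda^{-1})qV.$$

Also $1-e^{-\tilde\beta V}\le1-e^{-\lambda\beta V}\le\lambda(1-e^{-\beta V})$, so

$$\lambda f(V)\ge\tilde f(V)-(\lambda-\lambda^{-1})\gamma V.$$

Thus $V$ is a supersolution for the second fire. ∎

**Proof of Theorem 2.** All implied constants depend only on the quantities listed in the theorem.

*Step 1.* For small $\eta$, data errors change $M^{-1}$, the $c_j$, $\Phi$ and $\Phi'$ by $O(\eta)$. In particular, $\Phi'$ stays bounded away from zero. For the true data, summing (5) with weights $c_j$ gives

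$$\Phi(\rho_1)=\sum_jc_jI(x_j,T)=O(\eta).$$

For the observed data, $|\Phi(\hat\rho_1)|\le|\Phi(\rho_1)|=O(\eta)$. The mean value theorem yields $\hat\rho_1-\rho_1=O(\eta)$. Applying $M^{-1}$ to (5) at $x_1,x_2,x_3$ then gives $\hat p-p=O(\eta)$.

*Step 2.* We use induction on $k$. The coefficients of $L_p$ are Lipschitz in $p$. At $y_k$, every parameter in (5) except $g_k$ is already known to $O(\eta)$. The coefficient of $g_k$ is at least $p_1R(y)/\ell^2>0$, where $y$ is a neighbour of fuel $k$. Hence $\hat g_k-g_k=O(\eta)$.

At $z_k$, the argument of the logarithm is $e^{-\rho_kR(z_k)}+O(\eta)$. Hence $\hat\rho_k-\rho_k=O(\eta)$.

*Step 3.* Since $R\le2\gamma_{\max}/\gamma_{\min}$, the computed $b$ is within $O(\eta)$ of the true one at every cell. By (5), the true $b$ is nonnegative off $Q$ and at most $-3/4$ on $Q$. Thus $\hat Q=Q$ for small $\eta$.

*Step 4.* Measure time in units of $1/\gamma_1$, so the true duration is $s=\gamma_1T\ge1$. Every $a_{xy}$ is at least $D/\ell^2$ before this rescaling. The true and simulated rates therefore agree within a factor $\lambda=1+O(\eta)$. Lemma B.1 applies in both directions with $\sigma=O(\eta)$.

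Let $u_*=U(x_*,s)$. The simulation stops when its value $\hat U(x_*,\cdot)$ reaches $\hat u_*=u_*(1+O(\eta))$. By (4) and (C2), both solutions grow at logarithmic rate at least some $\mu_0>0$ while below their respective levels.

Suppose that the simulation has not stopped at a time $t>\lambda s$. Then

$$\hat u_*\ge\hat U(x_*,t)\ge e^{\mu_0(t-\lambda s)}\hat U(x_*,\lambda s)\ge e^{\mu_0(t-\lambda s)-\sigma s}u_*.$$

Thus $\hat s$ is finite and $\hat s\le s+O(\eta s)$.

If $\lambda\hat s<s$, then

$$\hat u_*\le e^{\sigma\hat s}U(x_*,\lambda\hat s)\le e^{\sigma s-\mu_0(s-\lambda\hat s)}u_*.$$

In either case $\hat s\ge s-O(\eta s)$. Therefore $\hat s/T=\gamma_1(1+O(\eta))$, and $\hat\theta-\theta=O(\eta)$.

With exact data and known probe intensities, every error term above is zero. ∎

**Proof of Proposition 1.** (i) Equation (3) gives $I\le\bar I:=2+2\bar q/\gamma_{\min}$. Since $S$ decreases, $I_t\le\mathcal LI-\nu I$ on the given cells for $t\ge t_0$.

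Let $\zeta=\bar q/(\bar q+\nu)$, and let $d(y)$ be the lattice distance from $x$. Distances of neighbours differ by one, so

$$\mathcal L\zeta^{N-d}\le\bar q(\zeta^{-1}-1)\zeta^{N-d}=\nu\zeta^{N-d}.$$

Hence $\bar I\,[e^{-\nu(t-t_0)}+\zeta^{N-d}]$ is a supersolution. It dominates $I$ at $t=t_0$, at distance $N$, and on unburnable cells. Comparison proves the bound.

(ii) As $T\to\infty$, $U$ increases to a positive steady state of (3). This state satisfies

$$|f(U)+\mathbf 1_Q|\le2\bar q/\gamma_{\min},\qquad f(U)\le\bar qU.$$

Since $\beta_1>\gamma_1$, the second inequality keeps $U$ away from zero on the block as $\bar q\to0$. By the first, $U$ tends to the positive root $u^*$ of $f$ at the non-ignition cells of the block. At $x$ it tends to the larger positive root $u^\sharp$ of $f+1$.

Put $E=\gamma_1(u^\sharp-u^*)>0$. Then $m(x_0)\to0$ and

$$M\to E\begin{pmatrix}\ell^{-2}&w_1/\ell&\partial_1h/\ell\\ \ell^{-2}&w_2/\ell&\partial_2h/\ell\\ \ell^{-2}&0&0\end{pmatrix}.$$

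The limit is invertible because $w$ and $\nabla h$ are independent. Thus $c_1,c_2,c_3\to0$, and $\Phi'(\rho)\to\gamma_1u^*e^{-\rho\gamma_1u^*}>0$ uniformly on the interval. Condition (C1) is open, so it also holds for large finite $T$. ∎

**Proof of Theorem 3.** Write $f(u)=(\beta-\gamma)u-\varphi(\beta u)$, where $\varphi(z)=z-1+e^{-z}$. The function $\varphi$ is convex, and for $z\ge0$,

$$\frac{z^2}{2+z}\le\varphi(z)\le\frac{z^2}2.$$

The left inequality is equivalent to $z-2+(2+z)e^{-z}\ge0$. That expression vanishes at zero and has derivative $1-(1+z)e^{-z}\ge0$.

We claim that $\varphi(\kappa\tilde\beta U)\le\kappa\varphi(\beta U)$. Where $\tilde\beta\le\beta$, this follows from monotonicity, convexity and $\kappa\le1$. Elsewhere, $U\le2/\gamma_{\min}$ gives

$$\varphi(\kappa\tilde\beta U)\le\frac{\kappa^2\tilde\beta^2U^2}2\le\frac{\kappa\beta^2U^2}{2+2\beta/\gamma_{\min}}\le\kappa\varphi(\beta U).$$

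The linear terms of $f$ and $\tilde f$ agree, and $\kappa\mathbf 1_Q\le\mathbf 1_Q$. Thus $\kappa U$ is a subsolution for the second fire, and $\tilde U\ge\kappa U$. By symmetry, $U\ge\tilde\kappa\tilde U$. Multiplying by the extinction rates gives $\Lambda^{-1}\le\tilde R/R\le\Lambda$.

At a cell that is self-sustaining for both fires, both arrival times are finite by (4). If $\tau<\tilde\tau$, then $\tilde R(x,\tau)\ge\varepsilon/\Lambda$. By (4), $\tilde R$ reaches $\varepsilon$ within a further time $(\log\Lambda)/\tilde\mu$. The other case is symmetric, which proves (6). ∎
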